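\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zl}{\mathbb Z_{(p)}}
\newcommand{\Zh}{\widehat{\mathbb Z}_p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\title{Quantum invariants and periodicity\\ of arbitrary 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
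\maketitle

\begin{abstract}
The periodicity criterion of Gilmer, Kania-Bartoszynska and Przytycki, known for homology spheres, holds modulo $p^k$ for every $\Z_{p^k}$ action with a fixed point on a closed oriented 3-manifold, and for every simple Lie algebra. For homology spheres we compute the invariant itself modulo $p^k$ from an Alexander polynomial.
\end{abstract}

\begin{quote}\small
\emph{``As far as I see, all a priori statements in physics have their origin in symmetry.''}

\hfill Hermann Weyl \cite{We}
\end{quote}

\section{Introduction}

A cyclic symmetry of a 3-manifold constrains the arithmetic of its quantum invariants. Let $p$ be an odd prime, and let $\Z_p$ act on a homology sphere $M$, fixing a circle and preserving a colored link $J$. Gilmer, Kania-Bartoszynska and Przytycki \cite[Theorem 14]{GKP} proved that the $SO(3)$ invariant at a primitive $p$-th root of unity $\zeta$ satisfies
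\begin{equation}\label{old}
\cI(M,J)\equiv\zeta^j\,\overline{\cI(M,J)}\pmod p
\end{equation}
for some $j$. Chen and Le \cite{CL} extended this criterion to all simple Lie algebras, and it is noted in \cite{P} that $\Z_p$-homology spheres may be allowed. The proofs pass through quotients of infinite cyclic covers, and the case of other 3-manifolds is left open in \cite[Section 5]{GKP}. Here we settle it, and for homology spheres we replace the criterion by a formula.

In section \ref{s2} we prove two facts about link invariants with a generic quantum parameter. Section \ref{s3} gives the surgery description that we use, and section \ref{s4} recalls the 3-manifold invariants. Section \ref{s5} contains Theorem \ref{main}, which states that \eqref{old} holds, with an explicit sign and modulo $p^k$, for any $\Z_{p^k}$ action with a fixed point. There is no hypothesis on the homology of $M$ or on the number of fixed circles, and the Lie algebra is arbitrary.

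In section \ref{s6} we evaluate the invariant. For a $p^k$-periodic homology sphere the $SO(3)$ case of the answer is
\[
\cI(M)\equiv\zeta^j\,\Delta(\zeta^2)^{-1}\pmod{p^k},
\]
where $\Delta$ is the Alexander polynomial of the branch knot in $M/\Z_p$. We deduce exactly which residues occur. For $k=1$ they are those of the units of $\Z[\zeta]$ congruent to $1$ modulo $\zeta-1$.

In the last section we show that Theorem \ref{main} fails for free actions and fails modulo $p^{k+1}$. We also show that the condition on units excludes some homology spheres which satisfy \eqref{old}.

Congruences for certain free actions are proved in \cite{Gi2,GQ}. For roots of unity of order prime to $p$, see \cite{Gi1,C,CL}.

\section{Periodic Links}\label{s2}

In this section the quantum parameter is an indeterminate. Throughout the paper $p$ is an odd prime, $G=\Z_{p^k}$ with $k\ge1$, and $P\subset G$ is the subgroup of order $p$. We write $\Zl$ for the integers localized at $p$, and $\Zh$ for the $p$-adic integers.

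Let $\fg$ be a complex simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_\ell$, root lattice $Y$ and Weyl group $W$. Let $N$ be the number of positive roots and $\rho$ half their sum. Short roots have $(\alpha,\alpha)=2$. Denote the standard basis of $\Z[Y]$ by $y^\mu$, and the ideal generated by the $y^\mu-1$ by $I$. Identifying representations with their characters, we regard $R=\Z[Y]^W$ as the representation ring of the adjoint group. For $\mu\in Y$ define $V_\mu\in R$ by Weyl's formula
\[
\delta\, V_\mu=\sum_{w\in W}\sgn(w)\,y^{w(\mu+\rho)-\rho},\qquad \delta=\prod_{\alpha>0}(1-y^{-\alpha}).
\]
For dominant $\mu$ these are the simple modules. Let $g_s$ be the element of the maximal torus with $y^\mu(g_s)=s^{(2\rho,\mu)}$. It is conjugate to its inverse, because $-\rho\in W\rho$.

Fix a round circle $\gamma\subset S^3$, the \emph{axis}, and let $G$ act by rotations about it. For an oriented knot $K$ disjoint from $\gamma$, put $\lk K=\lk(K,\gamma)$.

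\begin{definition}
A framed oriented link $L\subset S^3\setminus\gamma$ is \emph{periodic} if $G$ preserves it, together with its framing, its orientation and any colors that it carries. A component is \emph{free} if its stabilizer is trivial.
\end{definition}

A component which is not free is preserved by $P$. The quotient $L/P$ is a framed link in $S^3/P\cong S^3$, and the image $K$ of a free component has $\lk K\equiv0\pmod p$.

Any framed link $L$ disjoint from $\gamma$ is the closure around $\gamma$ of a tangle $T$. Color its components by simple modules. The quantum group of $\fg$, with parameter $q=v^2$, assigns to $T$ an endomorphism $\Theta$ of a tensor product of simple modules and their duals. In suitable bases of weight vectors, all tangles have matrices over $\Z[v^{\pm1}]$ \cite{Le1}. Let $\Theta_\mu$ be the action of $\Theta$ on the multiplicity space of $V_\mu$, and set
\begin{equation}\label{annular}
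[L](s,v)=\tr(g_s\Theta)=\sum_\mu V_\mu(g_s)\tr\Theta_\mu\ \in\ \Z[s^{\pm1},v^{\pm1}].
\end{equation}
This polynomial is unchanged by $s\mapsto s^{-1}$, and $[L](v,v)$ is the usual quantum invariant of $L$. We extend \eqref{annular} multilinearly in the colors.

The first lemma is a two-variable, prime power form of the congruences of Murasugi \cite{M} and Chen and Le \cite{CL}.

\begin{lemma}\label{frob}
Let $L$ be periodic. Suppose that its free components have colors in $R\otimes\Zl[v^{\pm1}]$, and the others have colors in $R\otimes\Zl[s^{\pm1}]$. Give $L/P$ the induced colors. Then
\[
[L](s,v)\equiv[L/P](s,v^p)\pmod{p^k},
\]
where on the right $v$ is replaced by $v^p$ in the colors as well.
\end{lemma}

\begin{proof}
Cut $L$ along $p^k$ disks bounded by $\gamma$ into $p^k$ copies of one tangle. A \emph{state} assigns a simple module to each component and a basis vector to each cut, all these vectors having one weight $\nu$. Then $[L](s,v)$ is a sum over states. Each term is the product of $s^{(2\rho,\nu)}$, one coefficient from the color of each component, and one matrix entry from each copy of the tangle.

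The group $G$ permutes the states and preserves their terms. A state not fixed by $P$ has an orbit of size $p^k$, and can be ignored. The states fixed by $P$ correspond to the states of $L/P$. Consider one whose stabilizer $H$ has order $p^j$, with $j\ge1$. The group $H$ permutes freely the copies of the tangle and the free components. So the term has the form $a(s)\,b(v)^{p^j}$. The components which are not free correspond bijectively to their images in $L/P$, so the matching term on the right is $a(s)\,b(v^p)^{p^{j-1}}$. Since $b(v)^p\equiv b(v^p)\pmod p$, the two terms agree modulo $p^j$. The orbit has $p^{k-j}$ elements, and the lemma follows.
\end{proof}

The second lemma adapts to the solid torus the counting of chords used by Le \cite{Le2} to prove integrality. Say that a Laurent polynomial has \emph{order at least $n$ at $z$} if its Taylor series at $(s,v)=(z,1)$ involves only monomials $(s-z)^i(v-1)^j$ with $i+2j\ge n$.

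\begin{lemma}\label{order}
Let $L$ be any framed oriented link disjoint from $\gamma$, and color each component $K$ by an element $x_K\in R\otimes\mathbb C$ lying in $I^{j_K}$. Let $z\neq 0$. Then $[L](s,v)$ has order at least $\sum j_K$ at $z$, the sum being over the components with $z^{\lk K}=1$.
\end{lemma}

\begin{proof}
Put $v^2=\exp\hbar$. We use Drinfeld's theorem, in the form given in \cite[Chapter XX]{Ka} and \cite{LM}. Over $\mathbb C[[\hbar]]$, the ribbon category of the quantum group is equivalent to the category of $\fg$-modules in which a tangle acts by its Kontsevich integral. Each chord acts as $\hbar$ times the invariant tensor in $\fg\otimes\fg$. This equivalence preserves the traces $\tr\Theta_\mu$, so we may use the Kontsevich integral of $T$ in \eqref{annular}.

The coefficient of $\hbar^j$ then comes from a combination, independent of the colors, of diagrams with $j$ chords on $T$. Suppose that such a diagram has $n_K$ legs on $K$, so that $\sum n_K=2j$. Move the letters $g_s^{\pm1}$ met along each component to the front. The contribution of the diagram becomes a sum of products
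\begin{equation}\label{legs}
\prod_K\tr_{x_K}\bigl(g_s^{\lk K}X_{K,1}\cdots X_{K,n_K}\bigr),
\end{equation}
where the $X_{K,i}\in\fg$ depend holomorphically on $s$.

Each factor is a derivative of order $n_K$ of the character $x_K$. This character vanishes to order $j_K$ at the identity of the torus. It does so on the whole group too, since its lowest Taylor term is an invariant polynomial on $\fg$, which is determined by its restriction to the Cartan subalgebra. Hence, if $z^{\lk K}=1$, the factor vanishes at $s=z$ to order at least $j_K-n_K$. Summing over these $K$ gives the lemma.
\end{proof}

\section{Periodic Manifolds}\label{s3}

In this section we describe an action with a fixed point by surgery on a periodic link. All 3-manifolds $M$ are closed, connected and oriented, and all actions are smooth and faithful. As $G$ has odd order, it preserves the orientation. Every nontrivial subgroup contains $P$, so the action is free away from the fixed point set of $P$, which is a link.

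\begin{definition}
The components of the fixed point set of $P$ are the \emph{singular circles} of the action. We call $M$ \emph{$p^k$-periodic} if there is just one singular circle and $G$ fixes it pointwise.
\end{definition}

\begin{theorem}\label{surgery}
Let $G$ act on $M$ with a fixed point and with $c$ singular circles. Let $J$ be an invariant link disjoint from them. Then $(M,J)$ is obtained equivariantly from $S^3$ by surgery on a framed link $L_0\cup L_1$, where $L_0\cup L_1\cup J$ is invariant and disjoint from the axis, and
\begin{enumerate}
\item $L_0$ is periodic and all its components are free;
\item $L_1$ has $c-1$ components, each preserved by $P$, and it becomes periodic when its framings are changed by suitable multiples of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The singular circle $\gamma$ through a fixed point is fixed pointwise by $G$. We first remove the other singular circles. Let $\beta$ be one of them, with stabilizer $H$. Then $H$ acts on a neighborhood $S^1\times D^2$ of $\beta$ by rotations of the two factors, and $P$ rotates only $D^2$. Do surgery on $\beta$ along any longitude. The action of $H$ on the boundary torus extends by rotations over the new solid torus. The old meridian is a longitude there, so $P$ rotates the new core $K$ along itself. Thus $H$ acts freely near $K$.

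The framing of $K$ which undoes this surgery is $P$-invariant. There is also an $H$-invariant framing, pulled back from $K/H$. Both are pulled back from $K/P$, so they differ by a multiple of $p$. Perform this surgery equivariantly on all singular circles other than $\gamma$. We get a $p^k$-periodic manifold $M_0$, and a link $L_1\subset M_0$ with framings as in (2), on which surgery gives $M$.

Let $\gamma_*$ be the image of $\gamma$ in $M_0/G$, and let $\chi\colon H_1(M_0/G\setminus\gamma_*)\to G$ be the monodromy of the cover. Choose a framed link in $M_0/G\setminus\gamma_*$ on which surgery turns $M_0/G$ into $S^3$. Passing a component through $\gamma_*$ changes its value under $\chi$ by a generator, so we may assume that $\chi$ vanishes on every component. Then $\chi$ survives the surgery, and in $S^3$ it is the linking number with $\gamma_*$ modulo $p^k$. Now unknot $\gamma_*$ by $\pm1$ surgeries on small circles which have linking number zero with it.

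Read backwards, this presents $M_0/G$ by surgery on a link in the complement of an unknot, and the cover is trivial over each surgery torus. Let $L_0$ be the preimage of this link in the $p^k$-fold cover of $S^3$ branched along the unknot. Surgery on $L_0$ gives $M_0$ with its action. Finally, general position in the quotient moves $L_1\cup J$ equivariantly off the surgery tori.
\end{proof}

\begin{remark}
For $k=c=1$ this is a theorem of Przytycki and Sokolov \cite{PS}, and the second half of the proof is their argument. Sakuma \cite{Sa} gave surgery descriptions of all orientation preserving cyclic actions. We included a proof because we need the information on framings.
\end{remark}

\section{Quantum Invariants at odd primes}\label{s4}

From now on $p>dh^\vee$, where $h^\vee$ is the dual Coxeter number and $d\in\{1,2,3\}$ is the ratio of the squared lengths of long and short roots. For $\fg=sl_2$ this allows every odd prime. In general $p$ exceeds the Coxeter number. So $p\nmid|W|$, the form on $Y/pY$ is nondegenerate, and the integer
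\[
e=\ell(p-1)/2-N
\]
is nonnegative. For $sl_2$ we have $e=(p-3)/2$.

Let $\zeta$ be a primitive $p$-th root of unity, and put
\[
\pi=\zeta-1,\qquad \xi=\zeta^2,\qquad \xi_\alpha=\xi^{(\alpha,\rho)},\qquad g=g_\zeta .
\]
Fractions in exponents of $\zeta$ are read modulo $p$, and $\zeta^j$ denotes a power of $\zeta$ which may change from line to line. Recall that $p$ is a unit times $\pi^{p-1}$. We abbreviate $[L](\zeta,\zeta)$ to $[L]$. A twist acts on a simple module by a power of $\zeta$, so $[L]$ depends on the framings only modulo $p$.

We recall the projective invariant, following \cite{Le2}. The quantum dimension of $V_\mu$ is the real number
\[
V_\mu(g)=\frac1\psi\sum_{w\in W}\sgn(w)\,\xi^{(\mu+\rho,w\rho)},\qquad
\psi=\prod_{\alpha>0}\bigl(\xi_\alpha^{1/2}-\xi_\alpha^{-1/2}\bigr),
\]
and $\psi$ is a unit times $\pi^N$. The surgery color is
\[
\omega=\frac1{|W|}\sum_\mu V_\mu(g)\,V_\mu ,
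\]
summed over $\mu=\sum n_i\alpha_i$ with $0\le n_i<p$. By the first symmetry principle \cite{Le1}, it gives the same link invariants as the usual sum over the alcove. Write $L(\omega)$ for $L$ with every component colored $\omega$.

Let $U_a$ be the unknot with framing $a$ prime to $p$, and let $p^*=(-1)^{(p-1)/2}p$. Completing the square in the Gauss sum over $Y/pY$ gives the standard formula
\begin{equation}\label{lens}
[U_a(\omega)]=\pm\zeta^j\,\frac{(\sqrt{p^*})^{\ell}}{\psi}\prod_{\alpha>0}c_{1/a}(\xi_\alpha),
\qquad c_b(t)=\frac{t^{b/2}-t^{-b/2}}{t^{1/2}-t^{-1/2}} .
\end{equation}
In particular $F=[U_1(\omega)]$ is $\pi^e$ times a unit of $\Z[\zeta]$. Put $\cD=|F|$ and $\kappa=F/\cD$. We have $\bar\pi=-\zeta^{-1}\pi$, and every unit is a power of $\zeta$ times a real number. Therefore
\begin{equation}\label{kappa}
\kappa^2=F/\bar F=(-1)^e\zeta^j .
\end{equation}

Let $M$ be obtained by surgery on a link $L$ with $n$ components and signature $\sigma(L)$. Let $J\subset M$ be a framed oriented link colored by elements of $R$. The invariant is
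\[
\cI(M,J)=\kappa^{-\sigma(L)}\,\cD^{-n}\,[L(\omega)\cup J].
\]
For rational homology spheres with $J=\emptyset$ it is the invariant $\tau^{P\fg}$ of \cite{Le2,CL}. For $sl_2$ it is the invariant $\cI_p$ of \cite{GKP}, with $\zeta=A^2$ and $\eta=1/\cD$. Odd colors are covered too, as in that theory the color $i$ may be replaced by $p-2-i$.

Congruences between these numbers are taken in $\Zl[\zeta,\sqrt{-1}]$, where $\pi^e/\cD$ is a unit. The next lemma controls the denominator $\cD^n$. It is a form of the divisibility behind the integrality theorems of \cite{MR,Le2} and the lattices of \cite{GM}.

\begin{lemma}\label{lift}
There is a polynomial $\Omega(v)=\sum_{j\ge0}(v-1)^jx_j$, with $x_j\in R\otimes\Zl$, such that $\Omega(\zeta)=\omega$ and $x_j\in I^{2e-j}$ for $j\le 2e$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=(\pi,I)\subset\Zl[\zeta][Y]$. The associated graded ring is a polynomial ring over $\mathbb F_p$, so the $\mathfrak m$-adic order is additive on products. By the formulas for $V_\mu$ and $V_\mu(g)$, the element $|W|\psi\delta\omega$ is a sum, over $w,w'\in W$, of monomial multiples of
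\[
\prod_{i=1}^\ell\ \sum_{n=0}^{p-1}\bigl(\xi^{(\alpha_i,w\rho)}y^{w'\alpha_i}\bigr)^n
=\prod_{i=1}^\ell\ \prod_{n=1}^{p-1}\bigl(\xi^{(\alpha_i,w\rho)}y^{w'\alpha_i}-\zeta^n\bigr).
\]
So it lies in $\mathfrak m^{\ell(p-1)}$. Both $\psi$ and $\delta$ have order exactly $N$, and hence $\omega\in\mathfrak m^{2e}$. Lift $\omega$ to an element of $(v-1,I)^{2e}\subset\Zl[v][Y]$, and average the lift over $W$.
\end{proof}

\section{Quantum Invariants and $\Z_{p^k}$-group actions}\label{s5}

A congruence for $[L(\omega)]$ in $\Z[\zeta]$ is lost on division by $\cD^n$, because $\pi$ is nilpotent modulo $p^k$. But $v-1$ is not a zero divisor modulo $p^k$. We therefore divide first, and set $v=\zeta$ afterwards.

\begin{proposition}\label{local}
Let $L_0\cup L_1\cup J$ be a periodic link, with $J$ colored by elements of $R$. Suppose that $L_0$ has $n$ components, all free, and $L_1$ has $r$ components, none free. Then $\pi^{-e(n+r)}[(L_0\cup L_1)(\omega)\cup J]$ lies in $\Zl[\zeta]$, and modulo $p^k$ it equals
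\[
a(L_0)\prod_{K\subset L_1/P}\frac{\omega(g^{\lk K})}{\pi^e}\ \prod_{K\subset J/P}x_K(g^{\lk K}).
\]
Here $x_K$ is the color of $K$, and $a(L_0)\in\Zl[\zeta]$ is a real number depending only on $L_0$.
\end{proposition}

\begin{proof}
Color $L_0$ by $\Omega(v)$ and $L_1$ by $\Omega(s)$. Let $\Phi(s,v)$ and $\Psi(s,v)$ be the polynomials \eqref{annular} of the whole link and of its quotient by $P$. Put $m=n/p$. By Lemmas \ref{order} and \ref{lift}:
\begin{itemize}
\item $\Phi$ has order at least $2e(n+r)$ at $1$;
\item $\Psi$ has order at least $2e(m+r)$ at $1$;
\item $\Psi$ has order at least $2em$ at every $p$-th root of unity, since $p$ divides $\lk K$ for each $K\subset L_0/P$.
\end{itemize}
If $z^p=1$, the substitution $(s,v)\mapsto(v,v^p)$ turns $(s-z)^i(v-1)^j$ into a function vanishing to order $i+j$ at $v=z$. As $i+j\ge(i+2j)/2$, we can write
\[
\Phi(v,v)=(v-1)^{e(n+r)}\,Q(v),\qquad \Psi(v,v^p)=(v^p-1)^{em}(v-1)^{er}\,Q_1(v).
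\]
The divisors are monic, so $Q$ and $Q_1$ lie in $\Zl[v^{\pm1}]$.

By Lemma \ref{frob} the two left sides agree modulo $p^k$. Also $(v-1)^{n}\equiv(v^p-1)^{m}\pmod{p^k}$, because $p^k$ divides $n$. Cancelling the powers of $v-1$, we get $Q\equiv Q_1\pmod{p^k}$. The number in the statement is $Q(\zeta)$, so it remains to compute $Q_1(\zeta)$.

If $i+2j\ge2em$ and $i+j=em$, then $i=0$. Hence $\pi^{er}Q_1(\zeta)$ is the coefficient of $(v-1)^{em}$ in $\Psi(\zeta,v)$. We compute it from \eqref{legs}. A component of $L_0/P$ carrying the summand $(v-1)^jx_j$ of $\Omega(v)$ needs at least $2e-j$ legs to contribute. So the coefficient comes only from terms in which every component of $L_0/P$ carries $x_0$ and exactly $2e$ legs, and no other component has a leg.

A component $K$ without legs contributes the value of its color at $g^{\lk K}$. The remaining factor does not depend on the colors of such components. Giving them the trivial color shows that it is the coefficient $a(L_0)$ of $(v-1)^{em}$ in $[L_0/P](\zeta,v)$. This coefficient is real, by the symmetry $s\mapsto s^{-1}$.
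\end{proof}

We can now prove the main theorem. Its hypothesis holds whenever $G$ has a fixed point. For $k=1$ it says just that the action is not free.

\begin{theorem}\label{main}
Let $G=\Z_{p^k}$ act on a closed connected oriented 3-manifold $M$ with $c$ singular circles, at least one of which is carried to itself by $G$. Let $J$ be an invariant colored link disjoint from the singular circles, with any framing. Then
\[
\cI(M,J)\equiv(-1)^{e(b_1(M)+c-1)}\,\zeta^j\ \overline{\cI(M,J)}\pmod{p^k}
\]
for some integer $j$.
\end{theorem}

\begin{proof}
The colors of $J$ are simple modules, so a change of its framing multiplies $\cI$ by a power of $\zeta$. We may therefore assume that the framing is invariant.

Suppose first that $G$ has a fixed point. Take $L=L_0\cup L_1$ from Theorem \ref{surgery}. Let $n$ be the number of components of $L_0$, and put $r=c-1$ and $\sigma=\sigma(L)$. Framings matter only modulo $p$, so Proposition \ref{local} applies. The numbers $\omega(g^a)$ and $x_K(g^a)$ are real, and we obtain
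\[
\kappa^\sigma\,\cI(M,J)\equiv(\pi^e/\cD)^n\cdot(\text{a real number})\pmod{p^k}.
\]
Since $p$ divides $n$, conjugation multiplies the right side by $(-1)^{en}$. By \eqref{kappa},
\[
\cI(M,J)\equiv(-1)^{en}\kappa^{-2\sigma}\,\overline{\cI(M,J)}=(-1)^{e(n+\sigma)}\zeta^j\,\overline{\cI(M,J)}.
\]
The linking matrix has size $n+r$ and nullity $b_1(M)$. So $n+\sigma\equiv b_1(M)+r\pmod 2$, as required.

In general, let $\beta$ be an invariant singular circle, and do surgery on it as in the proof of Theorem \ref{surgery}. We recover $M$ by surgery on the new core, with a framing that differs from a $G$-invariant one by a multiple of $p$. Surgery with the invariant framing gives a $G$-manifold $M'$ with a fixed point and $c$ singular circles. Thus $M$ and $M'$ have surgery descriptions in $S^3$ which differ only in one framing, by a multiple of $p$. It follows that $\cI(M,J)=\kappa^a\cI(M',J)$ with $a\equiv b_1(M)-b_1(M')\pmod2$. By \eqref{kappa}, the theorem for $M'$ implies it for $M$.
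\end{proof}

For a $\Z_p$-homology sphere with a non-free action, Smith theory gives $c=1$. The sign is then $+$, and the case $k=1$ is the criterion of \cite{GKP,CL}. Proposition \ref{local} also reduces the computation of $\cI(M,J)$ to that of a periodic manifold without a link.

\begin{corollary}\label{factor}
In the situation of Theorem \ref{surgery}, let $J$ have invariant colors and framing, and let $M_0$ be the result of surgery on $L_0$. Then, modulo $p^k$,
\[
\cI(M,J)\equiv\kappa^{\sigma(L_0)-\sigma(L_0\cup L_1)}\,\cI(M_0)\prod_{K\subset L_1/P}\frac{\omega(g^{\lk K})}{\cD}\prod_{K\subset J/P}x_K(g^{\lk K}).
\]
In particular $\cI(M,J)$ lies in the ideal $(\cD^{c-1},p^k)$.
\end{corollary}

\begin{proof}
Compare Proposition \ref{local} with its special case $L_1=J=\emptyset$. For the last statement, $\omega(g^a)$ is divisible by $\pi^{2e}$ by Lemma \ref{lift}.
\end{proof}

\section{The value of the invariant modulo $p^k$}\label{s6}

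In this section $M$ is $p^k$-periodic. Present it by surgery on a periodic link $L$ with $n$ components, all free. Let $\tau\in P$ be the rotation by $2\pi/p$, and let $K_1,\dots,K_m$ represent the $P$-orbits of components. With $\lk(K_i,K_i)$ denoting the framing, put
\[
B_{ij}(t)=\sum_{a\bmod p}\lk(K_i,\tau^aK_j)\,t^a,\qquad \Delta(t)=\det B(t)\in\Z[t]/(t^p-1).
\]
The linking matrix of $L$ has determinant $\prod_{z^p=1}\Delta(z)$. So $M$ is a $\Z_p$-homology sphere exactly when $p\nmid\Delta(1)$.

\begin{theorem}\label{value}
{\rm(a)} If $M$ is a $\Z_p$-homology sphere, then, with the Legendre symbol,
\[
\cI(M)\equiv\kappa^{n-\sigma(L)}\Bigl(\frac{\Delta(1)}p\Bigr)^{\ell}\prod_{\alpha>0}\Delta(\xi_\alpha)^{-1}\pmod{p^k}.
\]
{\rm(b)} If it is not, and $\fg=sl_2$, then
$\cI(M)\equiv\kappa^{n-\sigma(L)}\bigl(-\Delta(\xi)\bigr)^{(p-3)/2}\pmod p$.
\end{theorem}

The inverse of the Alexander polynomial is familiar from the Melvin--Morton--Rozansky theorem \cite{BG}, and perturbative invariants of branched covers are computed in \cite{GK}. Our proof uses neither. We show that the residue is a multiplicative function of the equivariant linking determinant, and then identify that function using lens spaces.

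\begin{lemma}\label{wick}
There is an invariant polynomial $f$ on $\fg$, homogeneous of degree $2e$ and independent of $k$ and $L$, such that $F^{-n}[L(\omega)]\equiv\cE\pmod{p^k}$, where
\[
\cE=\exp\Bigl(\frac12\sum_{i,j}\bigl(B_{ij}(\Ad g)\,\partial_i,\partial_j\bigr)\Bigr)\,f(X_1)\cdots f(X_m)\Big|_{X=0}.
\]
Here $\partial_i$ is the gradient in $X_i\in\fg$. The number $\cE$ is a polynomial over $\Zl[\zeta]$ in the linking numbers, and it equals $1$ when $B$ is the identity matrix.
\end{lemma}

\begin{proof}
We compute $a(L)$. Let $f_0$ be the Taylor term of degree $2e$ of $x_0$ at the identity. The factors in \eqref{legs} which contribute are $\tr_{x_0}(X_1\cdots X_{2e})=\partial_{X_1}\cdots\partial_{X_{2e}}f_0$, so the order of the legs is irrelevant. The Kontsevich integral is group-like \cite{LM}. Once the order of the legs is forgotten, it is therefore the exponential of its part of degree one. That part is half the signed sum of the chords at the crossings.

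Lift each strand of the tangle for $L/P$ to the chosen $K_i$. It lands in one of the $p$ sheets, say the sheet numbered $a$. Moving the letters $g^{\pm1}$ to the front conjugates the legs on that strand by $g^a$. (The opposite sign convention gives the same result, since $g$ is conjugate to $g^{-1}$.) A crossing between strands in sheet $a$ of $K_i$ and sheet $b$ of $K_j$ lifts to a crossing of $K_i$ with $\tau^{a-b}K_j$. So the part of degree one is $\hbar$ times the operator in the exponent above. As $\hbar=2(v-1)+\cdots$, the number $a(L)$ is given by the displayed formula with $2^ef_0$ in place of $f$.

The character $x_0$ is a regular function on the adjoint Chevalley group over $\Zl$, so $f_0$ has coefficients in $\Zl$ in a Chevalley basis. The same holds for the invariant tensor. Applied to a monomial, the exponential gives a sum over pairings of its factors, so it introduces no denominators.

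If $B$ is the identity, then $a(L)=u^m$ for a constant $u\in\Zl$. Proposition \ref{local} for the trivial link with framings $1$ gives $(F/\pi^e)^n\equiv u^m\pmod{p^k}$. So $u$ is a unit, and $f=2^ef_0/u$ has the required properties.
\end{proof}

The formula for $\cE$ makes sense for any symmetric $G$-invariant matrix over $\Zh$ indexed by a finite free $G$-set. Choosing representatives of the $G$-orbits, we regard such a matrix as a Hermitian matrix $\Lambda$ over $\Zh[G]=\Zh[t]/(t^{p^k}-1)$, with $\bar t=t^{-1}$, and write $\cE(\Lambda)$. Since $f$ is invariant, $\cE$ does not depend on the choice of the $K_i$. It depends only on the symmetric matrix and the action of $\tau$ on its indices. It is multiplicative on block sums, and it is real, that is, fixed by $\zeta\mapsto\zeta^{-1}$.

Each ring $\Zh[G]$ is a quotient of $\mathcal R=\Zh[[t-1]]$. Call $\lambda\in\mathcal R$ \emph{symmetric} if $\bar\lambda=\lambda$. Define the norm $\cN\colon\mathcal R\to\mathcal R$ by
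\[
(\cN\lambda)(t^p)=\prod_{z^p=1}\lambda(zt).
\]
Restricting from $G$ to its subgroup of index $p$ replaces $\det\Lambda$ by $\cN\det\Lambda$. In particular $\Delta=\cN^{k-1}\det\Lambda$.

\begin{lemma}\label{det}
There is a continuous homomorphism $\varepsilon_k$ from the symmetric units of $\mathcal R$ to $(\Z[\zeta]/p^k)^\times$ such that $\cE(\Lambda)\equiv\varepsilon_k(\det\Lambda)\pmod{p^k}$ for all invertible $\Lambda$. Moreover:
\begin{enumerate}
\item $\varepsilon_k(a)=a^{ep^{k-1}}$ for $a\in\Zh^\times$;
\item $\varepsilon_k(\lambda(t^{1+p}))=\varepsilon_k(\lambda(t))$;
\item $\varepsilon_{k+1}(\lambda)\equiv\varepsilon_k(\cN\lambda)\pmod{p^k}$;
\item $\varepsilon_k(\lambda)=1$ if $\lambda\equiv1\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_k(\lambda)$ be the residue of $\cE$ on the $1\times1$ matrix $(\lambda)$. Then (1) holds by homogeneity, and more generally $\varepsilon_k(a\lambda)=\varepsilon_k(a)\varepsilon_k(\lambda)$.

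The residue of $\cE(\Lambda)$ depends only on the reduction of $\Lambda$ to the finite local ring $\mathcal A=(\Z/p^k)[G]$. Every Hermitian matrix over $\Z[G]$ comes from a periodic link with free components: start with a trivial link, and insert clasps and twists equivariantly. Sliding one orbit of components equivariantly over another preserves $[L(\omega)]$. It changes $\Lambda$ to $E\Lambda\bar E^{T}$, where $E$ is elementary with off-diagonal entry $\pm t^a$. Such matrices generate the special linear group over $\mathcal A$. By Lemma \ref{wick}, the residue of $\cE$ is invariant under congruence by this group.

A symmetric unit $\lambda$ with $\lambda(1)\equiv1\pmod p$ has $p$-power order in $\mathcal A$, so it has a symmetric square root $\mu$. Congruence by $\operatorname{diag}(\mu,\mu^{-1})$ carries $\operatorname{diag}(\lambda',\lambda)$ to $\operatorname{diag}(\lambda\lambda',1)$. Together with the case of scalars, this shows that $\varepsilon_k$ is a homomorphism. Since $\mathcal A$ is local and $2$ is a unit, any invertible Hermitian matrix is diagonalized by a congruence of determinant one. Hence $\cE(\Lambda)\equiv\varepsilon_k(\det\Lambda)$.

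Property (2) holds because the automorphism $t\mapsto t^{1+p}$ of $G$ fixes $\tau$. Property (3) follows by restricting from $\Z_{p^{k+1}}$ to $\Z_{p^k}$.

For (4), expand $\cE$ in powers of the differences $B_{ij}-\delta_{ij}$, which are divisible by $p$. The terms are indexed by multigraphs on the vertex set $G/P$, recording the degree in each difference. The empty graph gives $1$, a graph with $i$ edges gives a multiple of $p^i$, and translates of a graph give equal terms. The group $G/P$ has odd order, so it acts freely on unordered pairs of vertices. A nonempty graph with stabilizer of order $p^j$ thus has at least $p^j\ge j+1$ edges. Its orbit has $p^{k-1-j}$ elements, and so contributes a multiple of $p^k$.
\end{proof}

We need the following results on cyclotomic fields. Let $\cU$ be the pro-$p$ group of symmetric units $\lambda\in\mathcal R$ with $\cN\lambda=\lambda$ and $\lambda(1)\equiv1\pmod p$. For $b\in\Zh^\times$, the series $c_b$ of \eqref{lens} is a symmetric unit fixed by $\cN$, so $c_b^{p-1}\in\cU$.

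\begin{theorem}[Coleman, Iwasawa, Brumer]\label{iwasawa}
{\rm(a)} Every unit $\lambda\in\mathcal R$ satisfies $\cN\lambda\equiv\lambda\pmod p$. If $\lambda\equiv1\pmod{p^j}$ with $j\ge1$, then $\cN\lambda\equiv1\pmod{p^{j+1}}$.

{\rm(b)} The elements $c_b^{p-1}$ and $\lambda(t^{1+p})/\lambda(t)$, for $b\in\Zh^\times$ and $\lambda\in\cU$, topologically generate a subgroup of finite index in $\cU$.
\end{theorem}

Part (a) is in \cite[Chapter 2]{CS}. So is Coleman's identification of $\cU$ with the norm-compatible sequences of principal units in the real subfields of the $p$-adic cyclotomic tower. The $c_b^{p-1}$ generate the cyclotomic units. By Iwasawa's theorem \cite[Theorem 4.4.1]{CS}, the quotient in (b) is $\bigoplus_\chi\Zh/(L_p(1,\chi))$, over the nontrivial even characters modulo $p$. These values are nonzero by Brumer's theorem \cite[Corollary 5.30]{Wa}.

\begin{proof}[Proof of Theorem \ref{value}]
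By Lemma \ref{wick}, $\cI(M)\equiv\kappa^{n-\sigma(L)}\cE$. So for (a) we must show that every symmetric unit $\lambda$ satisfies
\begin{equation}\label{goal}
\varepsilon_k(\lambda)\equiv\Bigl(\frac{\lambda(1)}p\Bigr)^\ell\prod_{\alpha>0}(\cN^{k-1}\lambda)(\xi_\alpha)^{-1}\pmod{p^k}.
\end{equation}
By Theorem \ref{iwasawa}(a), $\cN^j\lambda$ converges to a unit which is fixed by $\cN$ and congruent to $\lambda$ modulo $p$. Thus $\lambda$ is the product of a $(p-1)$-st root of unity, a symmetric unit congruent to $1$ modulo $p$, and an element of $\cU$. For the first factor, \eqref{goal} is Lemma \ref{det}(1). For the second, both sides are $1$. It remains to treat $\cU$.

By Lemma \ref{det}(3), the $\varepsilon_k$ converge on $\cU$ to a continuous homomorphism $\varepsilon\colon\cU\to\Zh[\zeta]^\times$. Put
\[
\Xi(\lambda)=\varepsilon(\lambda)\prod_{\alpha>0}\lambda(\xi_\alpha).
\]
Its values are real units congruent to $1$ modulo $\pi$, and these form a torsion-free group. By Lemma \ref{det}(2), $\Xi$ kills each $\lambda(t^{1+p})/\lambda(t)$. We claim that it also kills each $c_b^{p-1}$. Its image is then finite by Theorem \ref{iwasawa}(b), hence trivial, and \eqref{goal} follows.

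By continuity we may take $b=1/a$, with $a$ a positive integer prime to $p$. Do $a$-framed surgery on a round circle which is an orbit of the rotations about the axis. For any $k$ the action of $G$ extends freely over the surgery torus. This makes the lens space $L(a,1)$ a $p^k$-periodic manifold. Let $\Lambda$ be the matrix of a description of it given by Theorem \ref{surgery}.

The exterior $X$ of the branch knot in $L(a,1)/G$ is a solid torus, in which the meridian of the knot is $a$ times the core. So $\det\Lambda(1)=\pm a$, and the core has monodromy $t^{b}$. Let $z\neq1$ be a $p^k$-th root of unity. Up to a factor $\pm z^j$, the Reidemeister torsion of $X$ at $t=z$ is $(z^b-1)^{-1}$. On the other hand, $X$ is obtained by surgery from the exterior of the unknot. The trace of the surgery has only 2-handles, and its equivariant intersection matrix is $\Lambda$. By multiplicativity \cite{Mi}, the torsion is therefore also $\det\Lambda(z)/(z-1)$.

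Both $\det\Lambda(z)$ and $c_b(z)$ are real, so $\det\Lambda(z)=\pm c_b(z)^{-1}$. This holds for $z=1$ as well. Hence $(\det\Lambda)^2=c_b^{-2}$ in $\Zh[G]$. Since $\cN c_b=c_b$, the series $c_b^{p-1}$ lies in $\cU$, and by \eqref{kappa} and \eqref{lens},
\[
\varepsilon_k(\det\Lambda)\equiv\pm\zeta^j\,\cI(L(a,1))=\pm\zeta^j\prod_{\alpha>0}c_b(\xi_\alpha)\pmod{p^k}.
\]
So $\Xi(c_b^{p-1})^p\equiv1\pmod{p^k}$ for every $k$. This proves the claim, and part (a).

For (b) we may take $k=1$. Add variables $u_1,\dots,u_m$ to the diagonal of $B$, and put $a(u)=\det B(1)$ and $b(u)=\det B(\xi)$. The polynomial $\det B(t)$ is symmetric, so $\pi^2$ divides $a-b$. As $e+1=(p-1)/2$, it follows that $p$ divides $(a-b)^{e+1}$. Therefore the polynomial
\[
S(u)=\sum_{i=0}^{e}a^{e-i}(a-b)^i
\]
satisfies $bS=a^{e+1}-(a-b)^{e+1}\equiv a^{(p-1)/2}\pmod p$. By part (a), $a\cdot(\cE-S)$ vanishes modulo $p$ at every $u\in\mathbb F_p^m$. It has degree at most $e+1<p$ in each variable, so it is the zero polynomial modulo $p$. Since $a$ is a nonzero polynomial over $\mathbb F_p$, we get $\cE\equiv S$. At $u=0$ we have $a\equiv0$, and so $\cE\equiv(-b)^e$.
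\end{proof}

\begin{corollary}\label{alex}
Let $M$ be a $p^k$-periodic integral homology sphere, and let $J$ be an invariant colored link disjoint from the fixed circle. Let $\gamma'$ be the branch knot in the homology sphere $M/P$, with symmetric Alexander polynomial normalized by $\Delta_{\gamma'}(1)=1$. Then
\[
\cI(M,J)\equiv\zeta^j\prod_{\alpha>0}\Delta_{\gamma'}(\xi_\alpha)^{-1}\prod_{K\subset J/P}x_K\bigl(g^{\lk(K,\gamma')}\bigr)\pmod{p^k}.
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 7]{GKP} we may choose $L$ so that every component has linking number zero with the axis. Then $B$ is the reduction modulo $t^p-1$ of a Hermitian presentation matrix of the Alexander module of $\gamma'$. So $\Delta=\epsilon\Delta_{\gamma'}$, with $\epsilon=\Delta(1)=\pm1$. The determinant $\prod_{z^p=1}\Delta(z)$ has sign $\epsilon$, and $n-\sigma(L)$ is twice the number of negative eigenvalues. By \eqref{kappa}, $\kappa^{n-\sigma(L)}=\epsilon^e\zeta^j$. This cancels the other signs in Theorem \ref{value}(a). Corollary \ref{factor} accounts for $J$.
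\end{proof}

The next corollary gives the strongest possible criterion for homology spheres in terms of the $SO(3)$ invariant modulo $p^k$.

\begin{corollary}\label{units}
Let $\fg=sl_2$ and $p\ge5$. As $M$ runs through the $p^k$-periodic integral homology spheres, the residues of $\cI(M)$ modulo $p^k$ are exactly those of the numbers
\[
\zeta^j\,(\cN^{k-1}\lambda)(\xi),
\]
where $j\in\Z$ and $\lambda$ is a symmetric unit of $\Z[G]$ with $\lambda(1)=1$. For $k=1$ these numbers are exactly the units of $\Z[\zeta]$ congruent to $1$ modulo $\pi$.
\end{corollary}

\begin{proof}
Surgery gives a homology sphere exactly when $\Lambda$ is invertible over $\Z[G]$. The previous proof then gives a residue of the stated form, with $\lambda=\pm(\det\Lambda)^{-1}$. Conversely, each $\lambda$ arises from $\Lambda=(\lambda^{-1})$, with some value of $j$.

To vary $j$, use the unit $\lambda_0=t-1+t^{-1}$ of $\Z[G]$. It is negative at $n_0=2(p^k\pm1)/3$ of the $p^k$-th roots of unity, and $n_0$ is prime to $p$. Adding the block $\operatorname{diag}(\lambda_0,\lambda_0^{-1})$ to $\Lambda$ multiplies the residue by $\kappa^{4n_0}$. This is a primitive $p$-th root of unity, since $\kappa^2=\pm\zeta^{-3}$ for $sl_2$.

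Finally, a unit congruent to $1$ modulo $\pi$ is $\zeta^j\lambda(\xi)$ for some symmetric $\lambda\in\Z[t]/(t^p-1)$ with $\lambda(1)\equiv1\pmod p$. Subtracting a multiple of $1+t+\dots+t^{p-1}$ makes $\lambda(1)=1$, and then $\lambda$ is a unit.
\end{proof}

For a manifold which is not a $\Z_p$-homology sphere, Corollary \ref{factor} and Lemma \ref{wick} still express the invariant modulo $p^k$ through linking numbers alone. We have a closed formula for $\cE$ in that case only for $sl_2$ and only modulo $p$.

\section{Examples}\label{s7}

Here $\fg=sl_2$ and $p\ge5$. We begin with a check of Corollary \ref{alex}. The Poincar\'e sphere $\Sigma$ is the 5-fold branched cover of the trefoil, whose Alexander polynomial is $t-1+t^{-1}$. For $p=5$ its invariant is $1-2A+2A^2-A^3$ by \cite[Section 6]{GKP}, where $A$ is a primitive tenth root of unity and $\xi=A^4$. Indeed,
\[
(1-2A+2A^2-A^3)(A^4-1+A^{-4})=A^4 .
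\]

Next we show that Theorem \ref{main} is sharp in two respects. Let $T\subset S^3$ be a trefoil with framing zero and the color $1$ of \cite{GKP}. Its Jones polynomial $V(t)=t+t^3-t^4$ satisfies
\[
V(t^{-1})-V(t)=(t^{1/2}-t^{-1/2})(t^{3/2}-t^{-3/2})(t^2-t^{-2}).
\]
So the ratio $u=\cI(S^3,T)/\overline{\cI(S^3,T)}$ is a unit at $\pi$, and $u-1$ is divisible by $\pi$ exactly three times. The only number $\pm\zeta^j$ congruent to $1$ modulo $\pi^2$ is $1$, and $3<p-1$. Hence $u\not\equiv\pm\zeta^j\pmod p$. But $T$ is invariant under the free $\Z_p$ action $(z,w)\mapsto(\zeta^2z,\zeta^3w)$. Thus the theorem is false for free actions.

Now let $J$ be the split union of $p^k$ copies of $T$, permuted by the rotation. The corresponding ratio is $u^{p^k}$, and $u^{p^k}-1$ is divisible by $\pi$ exactly $3+k(p-1)$ times. This is less than $(k+1)(p-1)$, so the modulus $p^k$ cannot be replaced by $p^{k+1}$.

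Finally, Corollary \ref{units} is strictly stronger than \eqref{old}, even for homology spheres and $k=1$. Write $\Z[\zeta]/p=\mathbb F_p[x]/(x^{p-1})$ with $\xi=\exp x$, so that conjugation sends $x$ to $-x$. In terms of Bernoulli numbers,
\[
\log\frac{c_b(\xi)}b=\sum_{i=1}^{(p-3)/2}(b^{2i}-1)\frac{B_{2i}}{2i\,(2i)!}\,x^{2i}.
\]
Take $p=37$. Then $p$ divides $B_{32}$, and the numbers $\pm\zeta^j$ and $c_b(\xi)$ generate a subgroup of the units of index prime to $p$ \cite{Wa}. So $1+x^{32}$, although real, is not the residue of a unit.

This residue is attained by a homology sphere. Choose a symmetric $\lambda\in\Z[t]/(t^p-1)$ with $\lambda(\xi)\equiv1-x^{32}$, and a periodic link $L$ with matrix $(\lambda)$. By \eqref{goal}, $F^{-p}[L(\omega)]\equiv1+x^{32}$. The linking matrix of $L$ has determinant $1$ modulo $p$, so it is congruent modulo $p$ to $E^TE$ for some $E\in SL_p(\Z)$. Make it equal to $E^TE$ by inserting multiples of $p$ full twists in single strands and in pairs of strands. This does not change $[L(\omega)]$: a full twist acts on each simple summand by a power of $v$, and each summand contributes a Laurent polynomial \cite[Section 1]{Le2}. Surgery on the new link gives a homology sphere $M$ with $\cI(M)\equiv1+x^{32}\pmod{37}$. It satisfies \eqref{old}, and by Corollary \ref{units} it is not 37-periodic.

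\end{document}
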